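\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{rem}{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Spectral gaps for the pCN algorithm:\\
a necessary and sufficient condition with sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

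\begin{document}
\maketitle

\begin{abstract}
We consider the preconditioned Crank--Nicolson (pCN) algorithm for a target
measure that has a density with respect to a Gaussian measure on a Hilbert
space. Dimension-independent spectral gaps are known for this algorithm under
various regularity, growth or convexity conditions on the density. We show,
for an arbitrary measurable density, that there is an $L^2$-spectral gap if
and only if the probability of accepting a move is essentially bounded away
from zero. The gap is then at least an explicit function of this bound and of
the step size, and of nothing else. We determine the smallest possible gap up
to a constant factor for each fixed step size, and we find its exact
exponential rate as the step size tends to zero. For locally H\"older
potentials whose H\"older constant does not grow too fast, the same condition
is equivalent to a Wasserstein spectral gap. The main tool is Borell's theorem
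on Gaussian noise stability.
\end{abstract}

\section{Introduction}

The purpose of this article is to determine exactly when the pCN algorithm
converges at a geometric rate that does not depend on the dimension. The
algorithm is a standard way of sampling the measures that occur in Bayesian
inverse problems and in the study of conditioned diffusions
[\citet{BRSV,CRSW}].

Let $\cH$ be a separable Hilbert space and let
$\gamma=\mathcal L(\sum_i\lambda_i\zeta_ie_i)$ be a centred Gaussian measure
on it. Here $(e_i)$ is an orthonormal basis, $\lambda_i>0$, and the $\zeta_i$
are independent standard normal variables. The target is
\begin{equation}\label{eq:target}
\mu(dx)=w(x)\gamma(dx),\qquad w=e^{-\Phi}\Big/\int e^{-\Phi}\,d\gamma ,
\end{equation}
where $\Phi:\cH\to(-\infty,\infty]$ is Borel and the integral is positive and
finite. From the state $x$, the algorithm with step size
$\delta\in(0,\frac12]$ proposes $y=\sqrt{1-2\delta}\,x+\sqrt{2\delta}\,\xi$
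with $\xi\sim\gamma$, and accepts with probability
$1\wedge e^{\Phi(x)-\Phi(y)}$. We write $\alpha(x)$ for the resulting
probability of accepting a move from $x$, and
\[
a=\mu\text{-}\essinf_x\alpha(x).
\]

\citet{HSV}, referred to below as HSV, proved that the algorithm has a
dimension-independent spectral gap, both in a Wasserstein distance and in
$L^2_\mu$. They make two assumptions. First, $\Phi$ is locally Lipschitz with
a constant of subexponential growth. Second, when $x$ is large, every proposal
in a certain ball around the proposal mean is accepted with probability
bounded below.

It is classical that $a>0$ is necessary for a spectral gap. For a general
Metropolis--Hastings algorithm it is far from sufficient, since a chain can
accept most of its moves and still pass between two modes arbitrarily rarely.
We show that for pCN it is sufficient, with a quantitative bound. Let $\Psi$
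be the standard normal tail function, $\Psi(s)=\PP(\zeta_1>s)$, and put
\begin{equation}\label{eq:param}
\rho=\sqrt{1-2\delta},\qquad \sigma=\sqrt{2\delta},\qquad
\tau=\frac{1+\rho}{1-\rho},\qquad
\Gamma_\delta(t)=(1-\rho)\,\Psi\bigl(\tau\Psi^{-1}(t)\bigr),
\end{equation}
with $\Gamma_\delta(0)=0$. (The $\rho$ of HSV is our $1-\rho$.) Our results
can be summarised as follows; the precise statements are
Theorems~\ref{thm:main}, \ref{thm:sharp}, \ref{thm:wass} and \ref{thm:weak}.

\begin{claim}
For every $\gamma$, every $\Phi$ and every $\delta\in(0,\frac12]$:
\begin{enumerate}
\item[I.] the $L^2_\mu$-spectral gap lies between
$\frac15\Gamma_\delta(a/16)$ and $a$;
\item[II.] a family of targets has a uniform spectral gap if and only if $a$
is bounded away from zero on the family;
\item[III.] the distribution of $\alpha$ under $\mu$ gives upper and lower
bounds on the rate of convergence, even when $a=0$.
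\end{enumerate}
Moreover:
\begin{enumerate}
\item[IV.] the smallest gap compatible with $a\ge t$ is of order
$t^{\tau^2}(\log\frac1t)^{(\tau^2-1)/2}$ when $\delta$ is fixed and $t\to0$,
and it equals $\exp(-(2+o(1))\Psi^{-1}(t)^2/\delta^2)$ when $t<\frac12$ is
fixed and $\delta\to0$;
\item[V.] under a local H\"older condition weaker than the Lipschitz condition
of HSV, the condition in II is also equivalent to a uniform Wasserstein
spectral gap.
\end{enumerate}
\end{claim}

The main contributions are the lower bound in I and statement IV. Statement V
follows from a simplified version of the coupling argument of HSV.

\subsection{Literature review}

For $\delta=\frac12$ the algorithm is the independence sampler, and the answer
is known. There is a gap if and only if $w$ is essentially bounded, and the
gap is then $1/\|w\|_\infty=a$ [\citet{Liu,MT}]. The necessity of $a>0$ for
general Metropolis--Hastings chains goes back to \citet{RT}. Quantitative
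forms appear in HSV (Proposition~2.16) and, for Wasserstein distances, in
\citet{BJ}. For $\delta<\frac12$, the sufficient conditions that we know of
fall into three groups.

\begin{enumerate}
\item[(1)] \emph{Coupling.} HSV use the weak Harris theorem of \citet{HMS}.
\citet{HJ} extended their analysis to non-Gaussian priors, and \citet{CGMS}
to multiproposal versions of pCN. \citet{DFM} obtained subgeometric rates for
H\"older potentials. These arguments all need a modulus of continuity for
$\Phi$.

\item[(2)] \emph{Convexity.} \citet{Eb} proved explicit Wasserstein
contraction in a log-concave setting. \citet{ALPW} obtained explicit
$L^2$-gaps for smooth convex $\Phi$. They combine a lower bound on $\alpha$
with an isoperimetric inequality for the target $\mu$.

\item[(3)] \emph{Comparison of Dirichlet forms.} \citet{Vo} treated bounded
$\Phi$, and \citet{RS} treated a generalised pCN algorithm for targets
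restricted to balls. Recently \citet{KR} combined a local comparison with a
drift condition. They obtained a dimension-independent $L^2$-gap under local
boundedness and quasiconvexity assumptions on $\Phi\ge0$, with no Lipschitz
condition.
\end{enumerate}

The closest earlier results are those of HSV and \citet{KR}. Since $a>0$ is
necessary, any hypothesis that yields an $L^2$-gap for pCN implies ours. The
bounds in group (2) are much better than our worst-case bound for the targets
to which they apply.

We use no geometric property of $\mu$. All the geometry comes from $\gamma$,
through the theorem of \citet{Bo85}, which we apply twice. Its upper bound
shows that a chain which often accepts cannot be trapped in a set of very
small Gaussian measure. Its lower bound shows that any two sets which are not
that small exchange mass directly. The first step is close in spirit to the
link between hyperboundedness and spectral gaps studied by \citet{Mi}.

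\subsection{Outline}

Section~\ref{sec:main} recalls the tools and states the results on spectral
gaps. These are proved in Section~\ref{sec:proofs}, where the key step is
Proposition~\ref{prop:poincare}. Section~\ref{sec:average} treats ergodic
averages and chains without a gap, and Section~\ref{sec:concl} concludes. The
Appendix contains an elementary Gaussian estimate.

\section{Main results}\label{sec:main}

\subsection{The algorithm}

The proposal kernel is $Q(x,\cdot)=\mathcal L(\rho x+\sigma\xi)$. Put
$\alpha(x,y)=1\wedge w(y)/w(x)$, with $\alpha(x,y)=1$ if $w(x)=0$, so that
$\alpha(x)=\int\alpha(x,y)Q(x,dy)$. The pCN kernel is
\[
\cP(x,dy)=\alpha(x,y)Q(x,dy)+(1-\alpha(x))\delta_x(dy).
\]
It is reversible with respect to $\mu$. Since $\sigma=(1-\rho)\sqrt\tau$, the
proposal is a convex combination,
\begin{equation}\label{eq:convex}
\rho x+\sigma\xi=\rho x+(1-\rho)\sqrt\tau\,\xi .
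\end{equation}

For $m\in\mathbb N$, let $\cH_m$ be the span of $e_1,\dots,e_m$ and let
$\gamma_m$ be the projection of $\gamma$ onto $\cH_m$. Replacing
$(\cH,\gamma)$ by $(\cH_m,\gamma_m)$ defines $\mu_m$, $\cP_m$, $\alpha_m$ and
$a_m$; whenever these appear, we assume that the integral in
\eqref{eq:target} remains positive and finite. The index $m=\infty$ refers to
the original objects. Projection does not increase the norm, so
\begin{equation}\label{eq:proj}
\int F(\|\xi\|)\,\gamma_m(d\xi)\le\int F(\|\xi\|)\,\gamma(d\xi)
\qquad\text{for nondecreasing }F\ge0 .
\end{equation}

\subsection{Preliminaries}

\subsubsection{The $L^2$-spectral gap}

Throughout, $(X,Y)$ has law $\gamma(dx)Q(x,dy)$, which is symmetric in $x$ and
$y$. We write $w_\wedge=w(X)\wedge w(Y)$, and $\|f\|_2$ is the norm in
$L^2_\mu$. For $g\ge0$ and $f\in L^2_\mu$,
\begin{align}
\int g\alpha\,d\mu&=\E[g(X)w_\wedge],\label{eq:acc}\\
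\cE(f):=\langle f,(I-\cP)f\rangle_\mu
&=\tfrac12\E\bigl[(f(X)-f(Y))^2w_\wedge\bigr]
=\E\bigl[(f(X)-f(Y))_+^2w_\wedge\bigr].\label{eq:dir}
\end{align}
The operator $\cP$ is positive semidefinite [cf.\ \citet{RU}]. Indeed, $Q$ is
the square of the self-adjoint proposal operator with parameter $\sqrt\rho$,
and therefore
\[
\langle f,\cP f\rangle_\mu\ge\E[f(X)f(Y)w_\wedge]
=\int_0^\infty\langle f\one_{\{w>s\}},Q(f\one_{\{w>s\}})\rangle_\gamma\,ds\ge0 .
\]
Hence the $L^2_\mu$-spectral gap is
\[
\Gap(\cP):=1-\|\cP\|_{L^2_0\to L^2_0}=\inf_{f}\frac{\cE(f)}{\Var_\mu(f)},
\]
where $L_0^2$ is the space of mean-zero functions in $L^2_\mu$.

\subsubsection{Gaussian inequalities}

Let $Z,Z^+$ be jointly normal standard variables with correlation $\rho$, and
let $Z^-=-Z^+$.

\begin{prop}[\citet{Bo85}; see also \citet{MN}]\label{prop:borell}
If $A,B$ are Borel sets with $\gamma(A)=\Psi(s)$ and $\gamma(B)=\Psi(s')$,
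then
\[
\PP(Z>s,\,Z^->s')\le\PP(X\in A,\,Y\in B)\le\PP(Z>s,\,Z^+>s').
\]
\end{prop}

The cited result is the upper bound in finite dimensions. It extends to $\cH$
by approximating $A$ and $B$ in measure by cylinder sets. The lower bound is
the upper bound applied to $A$ and $B^c$.

For small step sizes we need two further inequalities. Let $|\cdot|_\gamma$ be
the Cameron--Martin norm and let $U$ be its closed unit ball. If
$\gamma(A)=\Psi(s)$, then
\begin{align}
\gamma(A+rU)&\ge\Psi(s-r)\qquad\text{for }r\ge0,\label{eq:iso}\\
\gamma(A+h)&\ge\Psi(s+|h|_\gamma)\qquad\text{for }|h|_\gamma<\infty.
\label{eq:shift}
\end{align}
The first, understood with inner measure, is the Gaussian isoperimetric
inequality [\citet{Bo75}]. The second is the shift inequality of \citet{KL}.

\subsubsection{The weak Harris theorem}

A function $d(x,y)\ge0$ is distance-like if it is symmetric, lower
semicontinuous and zero exactly on the diagonal. For probability measures,
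$d(\nu_1,\nu_2)$ denotes the infimum of $\int d\,d\pi$ over all couplings
$\pi$ of $\nu_1$ and $\nu_2$.

\begin{prop}[\citet{HMS}; HSV, Proposition~2.6]\label{prop:harris}
Let $P$ be a Markov kernel on a Polish space, let $d\le1$ be distance-like and
let $V\ge0$ be continuous. Suppose that there are $l,c,s<1$ and $K>0$ such
that:
\begin{enumerate}
\item[(1)] $P^kV\le l^kV+K$ for all $k$;
\item[(2)] $d(P(x,\cdot),P(y,\cdot))\le c\,d(x,y)$ whenever $d(x,y)<1$;
\item[(3)] $d(P(x,\cdot),P(y,\cdot))\le s$ whenever $V(x),V(y)\le4K$.
\end{enumerate}
Then $P$ has at most one invariant probability measure. Moreover, with
\begin{equation}\label{eq:dtilde}
\tilde d(x,y)=\sqrt{d(x,y)(1+V(x)+V(y))},
\end{equation}
there is an $n$, depending only on $l,c,s,K$, such that
$\tilde d(\nu_1P^n,\nu_2P^n)\le\frac12\tilde d(\nu_1,\nu_2)$ for all
$\nu_1,\nu_2$.
\end{prop}

\subsection{Dimension-independent spectral gaps in $L^2$}

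\begin{theorem}\label{thm:main}
For every target of the form \eqref{eq:target} and every
$\delta\in(0,\frac12]$,
\[
\frac{1-\rho}{5}\,\Psi\Bigl(\tau\,\Psi^{-1}\Bigl(\frac a{16}\Bigr)\Bigr)
\le\Gap(\cP)\le a .
\]
In particular, $\Gap(\cP)>0$ if and only if $a>0$, and
$\inf_m\Gap(\cP_m)>0$ if and only if $\inf_ma_m>0$.
\end{theorem}

The condition is often easy to check. A function is quasiconvex if its
sublevel sets are convex.

\begin{cor}\label{cor:qc}
Let $\Phi=\Phi_0+\Phi_1+\dots+\Phi_J$ be a sum of Borel functions, where
$\Phi_0$ is bounded and $\Phi_1,\dots,\Phi_J:\cH\to[0,\infty]$ are
quasiconvex. Then
\[
a_m\ge e^{-\osc\Phi_0}\int\exp\Bigl(-\sum_{j=1}^J\Phi_j(\sqrt\tau\,\xi)\Bigr)
\gamma_m(d\xi),
\]
where $\osc=\sup-\inf$. If $\Phi$ is bounded on some ball centred at the
origin, then $\Gap(\cP_m)$ is bounded away from zero uniformly in
$m\le\infty$.
\end{cor}

\begin{proof}
For $j\ge1$, \eqref{eq:convex} gives
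$\Phi_j(\rho x+\sigma\xi)\le\Phi_j(x)\vee\Phi_j(\sqrt\tau\xi)
\le\Phi_j(x)+\Phi_j(\sqrt\tau\xi)$. Summing over $j$ gives the bound on
$a_m$. Centred balls have positive $\gamma$-measure, and by \eqref{eq:proj}
their $\gamma_m$-measure is no smaller. Theorem~\ref{thm:main} now applies.
\end{proof}

A sum of quasiconvex functions is in general not quasiconvex. For example, the
corollary covers $\Phi(x)=\sum_j\ell(|y_j-g(\langle h_j,x\rangle)|)$ for any
nondecreasing $\ell\ge0$ and any monotone $g$. This includes multimodal
posteriors arising from Student-$t$ noise, and discontinuous ones with
$g=\operatorname{sign}$.

Theorem~\ref{thm:main} also rules out a gap for some smooth potentials. Take
$\Phi(x)=\langle e_1,x\rangle^2\langle e_2,x\rangle^2$ and $\delta<\frac12$.
Then $\alpha$ is continuous and $\alpha(se_1)\to0$ as $s\to\infty$, so $a=0$.

\subsection{Optimality of the lower bound}

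For $t\in(0,1]$, let $G_\delta(t)$ be the infimum of $\Gap(\cP)$ over all
$\gamma$ and $\Phi$ for which $a\ge t$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(1)] For all $\delta\in(0,\frac12]$ and $t\in(0,\frac18]$,
\[
\tfrac15\Gamma_\delta(t/16)\le G_\delta(t)\le4\Gamma_\delta(t).
\]
Consequently, $G_\delta(t)$ is comparable to
$t^{\tau^2}(\log\frac1t)^{(\tau^2-1)/2}$ on this range, with constants that
depend only on $\delta$.
\item[(2)] For every $t\in(0,1]$,
\[
\lim_{\delta\to0}\delta^2\log G_\delta(t)=
\begin{cases}-2\,\Psi^{-1}(t)^2,&t<\frac12,\\ 0,&t\ge\frac12.\end{cases}
\]
\end{enumerate}
The same statements hold if $\gamma$ is fixed and the infimum is restricted to
bounded Lipschitz potentials.
\end{theorem}

Thus the lower bound cannot be improved, beyond constants, even among the
potentials considered in HSV. Part (2) says that the factor $16$ can be
removed on the exponential scale. This requires a separate argument.

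\subsection{Dimension-independent spectral gaps in a Wasserstein distance}

By a \emph{weight} we mean a function $W(x)=\omega(\|x\|)$, where
$\omega:[0,\infty)\to[1,\infty)$ is convex and nondecreasing and
\[
K_W:=\int W(\sqrt\tau\,\xi)\,\gamma(d\xi)<\infty .
\]
By Fernique's theorem, the functions $1$, $1+\|x\|^i$ with $i\ge1$,
$e^{v\|x\|}$ with $v>0$, and $e^{v\|x\|^2}$ with small $v>0$ are weights.

\begin{assumption}\label{ass:holder}
The potential $\Phi$ is finite, and there are $q\in(0,1]$, $L>0$ and a weight
$W$ such that
\[
|\Phi(x)-\Phi(y)|\le L\,(W(x)+W(y))\,\|x-y\|^q\qquad\text{for }\|x-y\|\le1 .
\]
\end{assumption}

\begin{theorem}\label{thm:wass}
Let Assumption~\ref{ass:holder} hold and let $V$ be an unbounded weight. Put
$d(x,y)=1\wedge(W(x)+W(y))\|x-y\|^q$ and define $\tilde d$ by
\eqref{eq:dtilde}. For any set $I\subset\mathbb N\cup\{\infty\}$, the
following are equivalent:
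\begin{enumerate}
\item[(1)] $\inf_{m\in I}a_m>0$;
\item[(2)] $\inf_{m\in I}\Gap(\cP_m)>0$;
\item[(3)] there is an $\tilde n$ such that, for all $m\in I$ and all
probability measures $\nu_1,\nu_2$ on $\cH_m$,
\[
\tilde d(\nu_1\cP_m^{\tilde n},\nu_2\cP_m^{\tilde n})
\le\tfrac12\tilde d(\nu_1,\nu_2).
\]
\end{enumerate}
In that case $\mu_m$ is the only invariant probability measure of $\cP_m$ for
each $m\in I$.
\end{theorem}

\begin{rem}
This contains Theorems~2.12 and~2.14 of HSV. Their regularity assumptions give
Assumption~\ref{ass:holder} with $q=1$ and with $W=1$ or $W=e^{\eta\|x\|}$,
respectively. Their distance-like functions are then comparable to ours (see
their Lemma~3.5), and passing to a comparable function changes only
$\tilde n$. Their Assumption~2.10, together with \eqref{eq:proj}, bounds
$\alpha_m$ from below outside a ball, uniformly in $m$. Inside the ball this
follows from the boundedness of $\Phi$ on bounded sets.

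The inclusion is strict. In dimension at least two,
$\Phi(x)=\langle e_1,x\rangle^2$ is not globally Lipschitz, and it violates
their Assumption~2.10 for the growing radii required in their Theorem~2.14.
It is covered by Corollary~\ref{cor:qc} and Theorem~\ref{thm:wass}.
\end{rem}

\section{Spectral gap: Proofs}\label{sec:proofs}

\subsection{Measurable potentials}

\subsubsection{Consequences of Borell's theorem}

\begin{lem}\label{lem:sets}
Let $R\ge0$ and let $A,B$ be Borel sets.
\begin{enumerate}
\item[(1)] If $\gamma(A)\le\Psi(R)\wedge\gamma(B)$, then
$\PP(X\in A,Y\in B)\le2\Psi(R/\sqrt\tau)\,\gamma(B)$.
\item[(2)] If $\gamma(A)\wedge\gamma(B)\ge\Psi(R)$, then
$\PP(X\in A,Y\in B)\ge(1-\rho)\Psi(\sqrt\tau R)\,\gamma(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Proposition~\ref{prop:borell} and Lemma~\ref{lem:tails} from the
Appendix. For (1), write $\gamma(B)=\Psi(s)$. If $s\ge R$, the probability is
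at most
\[
\PP(Z>s,Z^+>s)\le2\Psi(s)\Psi(s/\sqrt\tau)\le2\Psi(s)\Psi(R/\sqrt\tau).
\]
If $s<R$, it is at most $\Psi(s)\PP(Z>R\mid Z^+>s)$. The function
$r\mapsto\PP(Z>R\mid Z^+=r)$ is nondecreasing, so
\[
\PP(Z>R\mid Z^+>s)\le\PP(Z>R\mid Z^+>R)\le2\Psi(R/\sqrt\tau).
\]
For (2), write $\gamma(A)=\Psi(s)$ with $s\le R$. The probability is at least
$\Psi(s)\PP(Z^->R\mid Z>s)$. The function $r\mapsto\PP(Z^->R\mid Z=r)$ is
nonincreasing, so
\[
\PP(Z^->R\mid Z>s)\ge\PP(Z^->R\mid Z>R)\ge(1-\rho)\Psi(\sqrt\tau R).\qedhere
\]
\end{proof}

The Metropolis rule involves a minimum of two values. This allows us to pass
from sets to functions by integrating over level sets.

\begin{lem}\label{lem:functions}
Let $R\ge0$ and let $u,v\ge0$ be $\gamma$-integrable.
\begin{enumerate}
\item[(1)] If $\int u\,d\gamma=1$ and $\gamma(A)\le\Psi(R)$, then
$\E[\one_A(X)\,(u(X)\wedge u(Y))]\le2\Psi(R/\sqrt\tau)$.
\item[(2)] Suppose that $\int_{A^c}u\,d\gamma\ge\eta$ and
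$\int_{A^c}v\,d\gamma\ge\eta$ for every $A$ with $\gamma(A)\le\Psi(R)$. Then
\[
\E[u(X)\wedge v(Y)]\ge\eta\,(1-\rho)\Psi(\sqrt\tau R).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sets}(1), the expectation in (1) is
\[
\int_0^\infty\PP\bigl(X\in A\cap\{u>s\},\,Y\in\{u>s\}\bigr)\,ds
\le2\Psi(R/\sqrt\tau)\int_0^\infty\gamma(u>s)\,ds ,
\]
and the last integral equals $1$.

For (2), let $s_u=\inf\{s\ge0:\gamma(u>s)\le\Psi(R)\}$ and define $s_v$ in the
same way. By symmetry we may assume that $s_u\le s_v$. For $s<s_u$, both
$\{u>s\}$ and $\{v>s\}$ have measure greater than $\Psi(R)$.
Lemma~\ref{lem:sets}(2) therefore gives
\[
\E[u(X)\wedge v(Y)]\ge\int_0^{s_u}\PP(u(X)>s,\,v(Y)>s)\,ds
\ge(1-\rho)\Psi(\sqrt\tau R)\int(u\wedge s_u)\,d\gamma .
\]
By right continuity, $A=\{u>s_u\}$ satisfies $\gamma(A)\le\Psi(R)$. Hence
$\int(u\wedge s_u)\,d\gamma\ge\int_{A^c}u\,d\gamma\ge\eta$.
\end{proof}

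\subsubsection{The Poincar\'e inequality}

For $t\in(0,1]$ put
\[
N_t=\{x:\alpha(x)<t\},\qquad R_t=\sqrt\tau\,\Psi^{-1}(t/16)>0 .
\]
Then $2\Psi(R_t/\sqrt\tau)=t/8$ and
$(1-\rho)\Psi(\sqrt\tau R_t)=\Gamma_\delta(t/16)\le t/16$. The next lemma says
that, outside $N_t$, a function with small Dirichlet form cannot concentrate
on a set of small Gaussian measure.

\begin{lem}\label{lem:spread}
Let $\gamma(A)\le\Psi(R_t)$. Then $\mu(A)\le\frac18+\mu(N_t)$, and for every
$f\ge0$ with $\|f\|_2=1$,
\[
\int_Af^2\,d\mu\le\frac14+\frac{2\cE(f)}t+\int_{N_t}f^2\,d\mu .
\]
\end{lem}

\begin{proof}
By \eqref{eq:acc} and Lemma~\ref{lem:functions}(1) with $u=w$, we have
$t\mu(A\setminus N_t)\le\E[\one_A(X)w_\wedge]\le t/8$. This is the first
bound. For the second, let $u=f^2w$. Since
$f(X)=(f(X)-f(Y))_++f(X)\wedge f(Y)$,
\[
f(X)^2w_\wedge\le2(f(X)-f(Y))_+^2w_\wedge+2\,(u(X)\wedge u(Y)).
\]
Now \eqref{eq:acc}, \eqref{eq:dir} and Lemma~\ref{lem:functions}(1) give
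\[
t\int_{A\setminus N_t}f^2\,d\mu\le\E[\one_A(X)f(X)^2w_\wedge]
\le2\cE(f)+\frac t4 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:poincare}
Let $t\in(0,1]$ satisfy $\mu(N_t)\le\frac18$. If $f\in L^2_\mu$ has median $0$
under $\mu$, then
\[
\|f\|_2^2\le\frac{5}{\Gamma_\delta(t/16)}\,\cE(f)+4\int_{N_t}f^2\,d\mu .
\]
\end{prop}

\begin{proof}
We have $\cE(f_+)+\cE(f_-)\le\cE(f)$, so we can treat $f_+$ and $f_-$
separately. After scaling, we may thus assume that
\begin{equation}\label{eq:normal}
f\ge0,\qquad\|f\|_2=1,\qquad\mu(f=0)\ge\tfrac12 .
\end{equation}
Put $u=f^2w\one_{\{f\ge1\}}$ and $v=w\one_{\{f=0\}}$. Then
$\int v\,d\gamma\ge\frac12$ and $\int u\,d\gamma\ge1-\mu(f>0)\ge\frac12$. By
Lemma~\ref{lem:spread}, every $A$ with $\gamma(A)\le\Psi(R_t)$ satisfies
\[
\int_{A^c}v\,d\gamma\ge\frac14,\qquad
\int_{A^c}u\,d\gamma\ge\eta:=\frac14-\frac{2\cE(f)}t-\int_{N_t}f^2\,d\mu .
\]
If $f(X)\ge1$ and $f(Y)=0$, then
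\[
(f(X)-f(Y))_+^2w_\wedge=f(X)^2w(X)\wedge f(X)^2w(Y)\ge u(X)\wedge v(Y).
\]
In all other cases $u(X)\wedge v(Y)=0$. Write $\Gamma=\Gamma_\delta(t/16)$. By
\eqref{eq:dir}, Lemma~\ref{lem:functions}(2) and $\Gamma\le t/16$,
\[
\cE(f)\ge\eta\Gamma\ge
\Gamma\Bigl(\frac14-\int_{N_t}f^2\,d\mu\Bigr)-\frac{\cE(f)}8 .
\]
Rearranging gives $1\le\frac{9}{2\Gamma}\cE(f)+4\int_{N_t}f^2\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is trivial if $a=0$. Otherwise take $t=a$, so that
$\mu(N_t)=0$. Subtracting a median from $f$ changes neither $\cE(f)$ nor
$\Var_\mu(f)$, and $\Var_\mu(f)\le\|f\|_2^2$. The lower bound thus follows
from Proposition~\ref{prop:poincare}.

For the upper bound let $t>a$. Since $\mu$ has no atoms, $\{\alpha<t\}$
contains sets $A$ of arbitrarily small positive measure. For these,
$\cE(\one_A)\le t\mu(A)$ and $\Var_\mu(\one_A)=\mu(A)(1-\mu(A))$. Hence
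$\Gap(\cP)\le t$. Both bounds apply equally to $(\cH_m,\gamma_m)$.
\end{proof}

\subsection{The smallest possible gap}

\subsubsection{A bimodal example}

\begin{lem}\label{lem:example}
Fix $\gamma$, and suppose that $R:=\sqrt\tau\,\Psi^{-1}(t)\ge1$. There are
bounded Lipschitz potentials $\Phi^{(k)}$, each with $a\ge t$, whose spectral
gaps have upper limit at most $4\Gamma_\delta(t)$ as $k\to\infty$.
\end{lem}

\begin{proof}
Write $x_1=\langle x,e_1\rangle/\lambda_1$ and let
$\Phi^{(k)}(x)=k(R-|x_1|)_+$. With $s=|x_1|\wedge R$, every proposal $y$ with
$|y_1|\ge s$ is accepted. Therefore
\[
\alpha(x)\ge\PP(\rho s+\sigma Z\ge s)=\Psi(s/\sqrt\tau)\ge t .
\]
The function $f(x)=\operatorname{sign}x_1$ has variance $1$ under $\mu$. As
$k\to\infty$, the density $w$ converges boundedly to
$\one_{\{|x_1|\ge R\}}/(2\Psi(R))$. By \eqref{eq:dir} and
Lemma~\ref{lem:tails},
\[
\cE(f)\longrightarrow\frac{2\,\PP(Z>R,Z^->R)}{\Psi(R)}
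\le4(1-\rho)\Psi(\sqrt\tau R)=4\Gamma_\delta(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
The lower bound follows from Theorem~\ref{thm:main}, because $\Gamma_\delta$
is increasing. The upper bound follows from Lemma~\ref{lem:example}, because
$\Psi(1)>\frac18$. For $z=\Psi^{-1}(t)\ge1$ we have $t\asymp e^{-z^2/2}/z$ and
$z^2\asymp\log\frac1t$. Hence, for fixed $\delta$,
\[
\Psi(\tau z)\asymp(tz)^{\tau^2}/z\asymp
t^{\tau^2}(\log\tfrac1t)^{(\tau^2-1)/2}.
\]
Replacing $t$ by $t/16$ changes this by a bounded factor.
\end{proof}

\subsubsection{Small step sizes}

Lemma~\ref{lem:spread} uses only averages of the acceptance probability, and
this costs a constant factor in $t$. To avoid the loss we use the pointwise
bound on $\alpha$. The next lemma shows that a half-space is nearly the
smallest set in which the proposal chain can remain, from every point, with a
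given probability at each step.

\begin{lem}\label{lem:chain}
Let $\rho>0$, $z>0$, $r_0>0$ and $n\ge1$ satisfy $\rho^nr_0\le\sigma$. Let
$K_0,\dots,K_n$ be Borel sets such that $\gamma(K_0)\ge\Psi(r_0)$ and
\[
Q(x,K_{k+1})\ge\Psi(z)\qquad\text{for all }x\in K_k,\ 0\le k<n .
\]
Then $\gamma(K_n)\ge\Psi\bigl(\sqrt\tau\,z+2+\Psi^{-1}(\sigma/6)\bigr)$.
\end{lem}

\begin{proof}
For $k<n$ put
\[
g_k(x)=\Psi^{-1}(Q(x,K_{k+1}))\in[-\infty,\infty],\qquad
T_k=(g_k-z)_+/\rho .
\]
We have $g_k\le z$ on $K_k$, and \eqref{eq:shift} gives
$g_k(x+h)\le g_k(x)+\rho|h|_\gamma/\sigma$. Consequently
\begin{equation}\label{eq:T}
T_k\le r\quad\text{on }K_k+\sigma rU,\qquad r\ge0 .
\end{equation}
Let $\zeta_0,\dots,\zeta_n$ be independent standard normal variables, and set
\[
D_0=(r_0+\zeta_0)_+/\sigma,\qquad D_{k+1}=(z+\rho D_k+\zeta_{k+1})_+ .
\]
We claim that $T_k(X)$ is stochastically dominated by $D_k$ for every $k<n$.
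For $k=0$, \eqref{eq:T} and \eqref{eq:iso} give
$\gamma(T_0\le r)\ge\Psi(r_0-\sigma r)=\PP(D_0\le r)$ for $r\ge0$. For the
inductive step, let $k+1<n$ and apply \eqref{eq:iso} to the set
$\{\xi:\rho x+\sigma\xi\in K_{k+1}\}$, which has measure $\Psi(g_k(x))$. With
\eqref{eq:T}, this gives
\[
Q(x,\{T_{k+1}\le r\})\ge\Psi(g_k(x)-r)\ge\Psi(z+\rho T_k(x)-r),\qquad r\ge0 .
\]
The right-hand side decreases in $T_k(x)$, and $\gamma$ is invariant for $Q$.
Integrating over $x$ therefore yields
$\gamma(T_{k+1}\le r)\ge\E\Psi(z+\rho D_k-r)=\PP(D_{k+1}\le r)$, which proves
the claim. In the same way,
\[
\gamma(K_n)=\E\Psi(g_{n-1}(X))\ge\E\Psi(z+\rho D_{n-1})=\PP(D_n=0).
\]

It remains to estimate this probability. Unwinding the recursion gives
\[
D_n=\max\{0,S_1,\dots,S_{n-1},S_n+\rho^nD_0\},\qquad
S_j=\sum_{i<j}\rho^i(z+\zeta_{n-i}).
\]
As $\rho^nr_0\le\sigma$, we have $D_n=0$ whenever $\zeta_0\le0$ and
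$S_1,\dots,S_n\le-1$. Consider the set
\[
E=\Bigl\{\zeta\in\mathbb R^{n+1}:\ \zeta_0\le0,\
\max_{1\le j\le n}\sum_{i<j}\rho^i\zeta_{n-i}\le1\Bigr\}.
\]
The sum with $j=n$ has variance at most $\sigma^{-2}$. L\'evy's maximal
inequality thus gives $\PP(\zeta\in E)\ge\frac12\PP(|Z|\le\sigma)\ge\sigma/6$.
Define $h\in\mathbb R^{n+1}$ by $h_0=0$ and
\[
h_{n-i}=(1+\rho)z\rho^i+2\cdot\one_{\{i=0\}},\qquad0\le i<n .
\]
Its Euclidean norm is at most $(1+\rho)z/\sigma+2=\sqrt\tau z+2$. If
$\zeta+h\in E$, then $\zeta_0\le0$ and
\[
S_j\le1-2+z\,\frac{1-\rho^j}{1-\rho}-z\,\frac{1-\rho^{2j}}{1-\rho}\le-1 .
\]
Hence $\PP(D_n=0)\ge\PP(\zeta\in E-h)$, and \eqref{eq:shift} in
$\mathbb R^{n+1}$ completes the proof.
\end{proof}

For the rest of this subsection fix $t\in(0,\frac12)$ and
$\varepsilon\in(0,t/4)$, and put
\begin{gather*}
z=\Psi^{-1}(t-3\varepsilon)>0,\qquad n=\lceil\tau^{3/2}\rceil,\qquad
\kappa_k=\tfrac14(\varepsilon/4)^k,\\
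R^*=\sqrt\tau\,z+2+\Psi^{-1}(\sigma/6).
\end{gather*}
We let $\delta\to0$, so that $\delta\tau\to2$ and
$R^*=\sqrt\tau z+O(\sqrt{\log\tau})$. All implied constants, and the meaning
of ``$\delta$ small'', depend only on $t$ and $\varepsilon$.

\begin{lem}\label{lem:core}
Let $\delta$ be small and $a\ge t$. Suppose that $f\ge0$, $\|f\|_2=1$ and
$\cE(f)\le e^{-\tau^2z^2/4}$. Put
$A_k(f)=\{f\ge2^{-k-1},\ f^2w\ge\kappa_k\}$. Then
$\gamma(A_n(f))\ge\Psi(R^*)$.
\end{lem}

\begin{proof}
Write $A_k=A_k(f)$. Each of the sets $\{f<\frac12\}$ and $\{f^2w<\frac14\}$
contributes at most $\frac14$ to $\int f^2d\mu$, so
$\int_{A_0}f^2d\mu\ge\frac12$. For small $\delta$ we have $\cE(f)<t/8$, and
then Lemma~\ref{lem:spread} forces $\gamma(A_0)>\Psi(R_t)=e^{-O(\tau)}$.

Let $B$ be the set of $x$ for which either $\alpha(x)<t$ or
\[
\int\one_{\{f(y)<f(x)/2\}}\,\alpha(x,y)\,Q(x,dy)>\varepsilon .
\]
The first alternative defines a $\mu$-null set. By \eqref{eq:dir},
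$\cE(f)\ge\frac\varepsilon4\int_Bf^2w\,d\gamma$. Hence
\[
\gamma(B\cap A_k)\le\frac{4\cE(f)}{\varepsilon\kappa_n},\qquad k\le n .
\]
Let $x\in A_k\setminus B$. Proposals with $w(y)<\varepsilon w(x)$ contribute
at most $\varepsilon$ to $\alpha(x)$, and so do proposals with $f(y)<f(x)/2$.
All other proposals lie in $A_{k+1}$. Thus $Q(x,A_{k+1})\ge t-2\varepsilon$.

We now discard the exceptional points, working backwards. Set $K_n=A_n$ and
\[
K_k=\{x\in A_k:\ Q(x,K_{k+1})\ge t-3\varepsilon\},\qquad k<n .
\]
A point $x\in A_k\setminus K_k$ either lies in $B$ or satisfies
$Q(x,A_{k+1}\setminus K_{k+1})>\varepsilon$. By Markov's inequality and the
invariance of $\gamma$,
\[
\gamma(A_k\setminus K_k)\le\frac{4\cE(f)}{\varepsilon\kappa_n}
+\frac1\varepsilon\,\gamma(A_{k+1}\setminus K_{k+1}).
\]
It follows that
$\gamma(A_0\setminus K_0)\le e^{O(n)}\cE(f)\le\frac12\Psi(R_t)$ for small
$\delta$. Hence $\gamma(K_0)\ge\Psi(r_0)$, where
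$r_0=\Psi^{-1}(\frac12\Psi(R_t))=O(\sqrt\tau)$. Finally,
$\rho^n\le e^{-\sqrt\tau}$ and $\sigma=2\sqrt\tau/(\tau+1)$, so
$\rho^nr_0\le\sigma$ for small $\delta$. Lemma~\ref{lem:chain} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Let $t<\frac12$. For small $\delta$, Lemma~\ref{lem:example} applies and gives
$\limsup_{\delta\to0}\delta^2\log G_\delta(t)\le-2\Psi^{-1}(t)^2$.

For the lower bound let $a\ge t$. By splitting a function at its median as
before, it suffices to bound $\cE(f)$ from below for $f$ satisfying
\eqref{eq:normal}. We show that
\begin{equation}\label{eq:goal}
\cE(f)\ge\exp\bigl(-\tfrac12\tau^2z^2-o(\tau^2)\bigr),
\end{equation}
uniformly in $\gamma$, $\Phi$ and $f$. We may assume that
$\cE(f)\le e^{-\tau^2z^2/2}$. Put
\[
g=(1-2^{n+2}f)_+,\qquad\tilde f=g/\|g\|_2 .
\]
Then $0\le g\le1$ and $\|g\|_2^2\ge\frac12$, so
$\cE(\tilde f)\le2\cdot4^{n+2}\cE(f)$. For small $\delta$,
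Lemma~\ref{lem:core} therefore applies to both $f$ and $\tilde f$.

On $A_n(f)$ we have $f\ge2^{-n-1}$ and $f^2w\ge\kappa_n$. On $A_n(\tilde f)$
we have $f<2^{-n-2}$ and $w\ge g^2w\ge\kappa_n/2$. If $X\in A_n(f)$ and
$Y\in A_n(\tilde f)$, it follows that
\[
(f(X)-f(Y))_+^2w_\wedge\ge\tfrac14f(X)^2w_\wedge\ge4^{-n-3}\kappa_n .
\]
By \eqref{eq:dir} and Lemma~\ref{lem:sets}(2),
\[
\cE(f)\ge4^{-n-3}\kappa_n\,(1-\rho)\,\Psi(\sqrt\tau R^*)\,\Psi(R^*)
\ge\exp\bigl(-\tfrac12\tau^2z^2-O(\tau^{3/2}\sqrt{\log\tau})\bigr).
\]
This proves \eqref{eq:goal}, and so
$\liminf_{\delta\to0}\delta^2\log G_\delta(t)\ge-2\Psi^{-1}(t-3\varepsilon)^2$.
Now let $\varepsilon\to0$.

The case $t\ge\frac12$ follows because $G_\delta$ is nondecreasing and at most
$1$, while $\Psi^{-1}(\frac12)=0$. All the upper bounds came from
Lemma~\ref{lem:example} or from $\Gap\le1$. They therefore remain valid for
fixed $\gamma$ and bounded Lipschitz $\Phi$.
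\end{proof}

\subsection{Local log-H\"older density}

We prove Theorem~\ref{thm:wass}. Statements (1) and (2) are equivalent by
Theorem~\ref{thm:main}. Assume (1), and put $a_*=\inf_{m\in I}a_m$. Each
$\alpha_m$ is continuous and $\mu_m$ has full support in $\cH_m$, so
$\alpha_m\ge a_*$ everywhere. We check the conditions of
Proposition~\ref{prop:harris} for a power of $\cP_m$. By \eqref{eq:proj}, all
constants below are independent of $m$, and we drop this index.

\subsubsection{Lyapunov functions}

A weight $V$ is a convex function, so \eqref{eq:convex} gives
\begin{equation}\label{eq:Vconvex}
V(\rho x+\sigma\xi)\le\rho V(x)+(1-\rho)V(\sqrt\tau\xi).
\end{equation}
With $l=1-a_*(1-\rho)$, it follows that
\begin{equation}\label{eq:lyap}
\cP V(x)\le(1-\alpha(x))V(x)+\alpha(x)\rho V(x)+(1-\rho)K_V
\le lV(x)+(1-\rho)K_V .
\end{equation}
Iterating gives $\cP^kV\le l^kV+K_V/a_*$. The same bounds hold for $W$.

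\subsubsection{The $d$-contraction}

As in HSV, we run two chains $(X_k)$ and $(Y_k)$ from $x$ and $y$, using the
same noise $\xi$ and the same uniform variable for the acceptance step.
Following \citet{HJ}, we put the weight into the distance with a small
coefficient. Set
\[
c_0=\tfrac12a_*(1-\rho^q),\qquad b=\frac{c_0}{4K_W},\qquad
L'=L(2+K_W),\qquad\epsilon=1\wedge\frac{bc_0}{4L'},
\]
and
\[
d_0(x,y)=1\wedge\epsilon^{-1}\bigl(1+bW(x)+bW(y)\bigr)\|x-y\|^q .
\]
This function is comparable to $d$.

Suppose that $d_0(x,y)<1$, and write $\Delta=\|x-y\|^q$ and
$\Sigma=W(x)+W(y)$. Then $\Delta<1$ and $\Sigma\ge2$. The function
$1\wedge e^s$ is $1$-Lipschitz. By Assumption~\ref{ass:holder} and
\eqref{eq:Vconvex}, the probability $p$ that exactly one chain accepts
satisfies
\begin{align*}
p&\le|\Phi(x)-\Phi(y)|+\E|\Phi(\rho x+\sigma\xi)-\Phi(\rho y+\sigma\xi)|\\
&\le L\Delta(2\Sigma+2K_W)\le L'\Delta\Sigma\le\tfrac14c_0\,d_0(x,y).
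\end{align*}
In particular, both chains accept with probability at least
$a_*-p\ge a_*/2$. In that event $\Delta$ is multiplied by $\rho^q$, and if both
reject it is unchanged. Using \eqref{eq:lyap} for $W$ and $l\le1-c_0$, we
obtain
\begin{align*}
\E d_0(X_1,Y_1)
&\le p+\epsilon^{-1}\Delta\bigl(1-c_0+b\,\cP W(x)+b\,\cP W(y)\bigr)\\
&\le p+\epsilon^{-1}\Delta\bigl(1-\tfrac12c_0+(1-c_0)b\Sigma\bigr)
\le(1-\tfrac14c_0)\,d_0(x,y).
\end{align*}
If $d_0(x,y)=1$, then trivially $\E d_0(X_1,Y_1)\le d_0(x,y)$. So the expected
distance never increases, and every power of $\cP$ satisfies condition (2) of
Proposition~\ref{prop:harris} with $c=1-c_0/4$.

\subsubsection{The $d$-smallness}

Choose $R\ge\sqrt\tau$ such that the ball $\{\|x\|\le R\}$ contains
$\{V\le4K_V/a_*\}$. By Assumption~\ref{ass:holder}, the oscillation $M$ of
$\Phi$ on this ball is finite. Start both chains in the ball. Consider the
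event that, in each of the first $k$ steps, $\|\xi\|\le1$ and the uniform
variable is at most $e^{-M}$. Its probability is at least
$p_k=(e^{-M}\gamma(\|\xi\|\le1))^k>0$.

On this event, \eqref{eq:convex} shows that all proposals lie in the ball, so
they are all accepted. Hence $\|X_k-Y_k\|\le2R\rho^k$. Since $W$ is bounded on
the ball, we can fix $k$ so that $d_0(X_k,Y_k)\le\frac12$ on this event. Then
$\cP^k$ satisfies condition (3) with $s=1-p_k/2$.

Proposition~\ref{prop:harris} now applies to $\cP^k$, $d_0$ and $V$. It gives
uniqueness of the invariant measure and a contraction for $\tilde d_0$. As
$\tilde d_0$ is comparable to $\tilde d$, iterating the contraction proves
statement (3) of Theorem~\ref{thm:wass}.

\subsubsection{The converse}

Assume statement (3), and let $m\in I$ and $t>a_m$. The set $\{\alpha_m<t\}$
has positive measure, so it contains two distinct points $x$ and $y$. Under
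any coupling of $\cP_m^{\tilde n}(x,\cdot)$ and $\cP_m^{\tilde n}(y,\cdot)$,
the pair equals $(x,y)$ with probability at least $1-2\tilde nt$. Hence
$(1-2\tilde nt)\tilde d(x,y)\le\frac12\tilde d(x,y)$, that is,
$t\ge1/(4\tilde n)$. Thus $a_m\ge1/(4\tilde n)$, and the proof of
Theorem~\ref{thm:wass} is complete. \qed

\section{Results concerning the sample-path average}\label{sec:average}

Let $(X_k)$ be the pCN chain started from $\mu$, and let
$S_n(f)=\frac1n\sum_{k=1}^nf(X_k)$.

\subsection{Consequences of the $L^2_\mu$-spectral gap}

\begin{cor}
If $a>0$, then for every $f\in L^2_\mu$ and every $n$,
\[
\E\bigl(S_n(f)-\mu(f)\bigr)^2\le\frac{10\Var_\mu(f)}{n\,\Gamma_\delta(a/16)},
\]
and $\sqrt n\,(S_n(f)-\mu(f))$ converges in law to a centred normal variable.
If $a=0$, there is an $f\in L^2_\mu$ with $n\Var(S_n(f))\to\infty$.
\end{cor}

\begin{proof}
Let $\mu(f)=0$. Since $\cP$ is positive semidefinite, $n\Var(S_n(f))$
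increases to $\int\frac{1+s}{1-s}\,\nu_f(ds)$, where $\nu_f$ is the spectral
measure of $f$. If $a>0$, this is at most $2\Var_\mu(f)/\Gap(\cP)$, and the
central limit theorem is that of \citet{KV}. If $a=0$, then $1$ lies in the
spectrum of $\cP$ on $L_0^2$, and the integral is infinite for some $f$.
\end{proof}

\subsection{Chains without a spectral gap}

Proposition~\ref{prop:poincare} also yields a weak Poincar\'e inequality in
the sense of \citet{RW}; see \citet{ALPW22} for the discrete-time theory. Put
\[
\beta_n=\sup\{\Var_\mu(\cP^nf):0\le f\le1\}.
\]
By reversibility, $\beta_n$ is the largest covariance between $f(X_0)$ and
$f(X_{2n})$ for such $f$.

\begin{theorem}\label{thm:weak}
For every target of the form \eqref{eq:target} and every $n\ge1$,
\[
\frac1{16}\,\mu\Bigl(\alpha<\frac1{4n}\Bigr)\le\beta_n\le
\inf_{0<t\le1}\Bigl\{\frac14\,e^{-n\Gamma_\delta(t/16)/5}
+4\,\mu(\alpha<t)\Bigr\}.
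\]
In particular, $\beta_n=O(n^{-c})$ for some $c>0$ if and only if
$\mu(\alpha<t)=O(t^{c'})$ as $t\to0$ for some $c'>0$.
\end{theorem}

\begin{proof}
Put $\lambda=\Gamma_\delta(t/16)/5$. For $0\le g\le1$ we have
\[
\Var_\mu(g)\le\lambda^{-1}\cE(g)+4\mu(N_t).
\]
This follows from Proposition~\ref{prop:poincare} if $\mu(N_t)\le\frac18$, and
it is trivial otherwise. Let $v_n=\Var_\mu(\cP^nf)$. Since $\cP^2\le\cP$ as
operators,
\[
v_n-v_{n+1}\ge\cE(\cP^nf)\ge\lambda\bigl(v_n-4\mu(N_t)\bigr).
\]
Hence $v_n\le(1-\lambda)^nv_0+4\mu(N_t)$, and $v_0\le\frac14$ gives the upper
bound.

For the lower bound let $p=\mu(N_{1/(4n)})$, and choose $A\subset N_{1/(4n)}$
with $\mu(A)=p/4$. From a point of $A$, the chain rejects $2n$ times in a row
with probability at least $\frac12$. Therefore
\[
\Var_\mu(\cP^n\one_A)=\langle\one_A,\cP^{2n}\one_A\rangle_\mu-\mu(A)^2
\ge\mu(A)\bigl(\tfrac12-\mu(A)\bigr)\ge p/16 .
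\]
For the last assertion, one direction follows from the lower bound. For the
other, take $t=n^{-1/(2\tau^2)}$ in the upper bound and use that
$\Gamma_\delta(t/16)$ is at least a constant times $t^{\tau^2}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

At a fixed step size, the only obstruction to a dimension-independent
$L^2$-spectral gap for pCN is the presence of states from which moves are
almost never accepted. In applications, it therefore suffices to bound a
single Gaussian integral from below, uniformly in the state. Neither
continuity of the potential nor a drift condition has to be checked.

The resulting bound is a worst-case one, and it is very small when $\delta$ is
small. By Theorem~\ref{thm:sharp} this cannot be avoided, so better estimates
must use further structure, such as convexity. We have not determined the
exact value of $G_\delta(t)$, nor its order of magnitude as $\delta\to0$ when
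$t\ge\frac12$.

The proof of Theorem~\ref{thm:main} uses the proposal only through its
reversibility, its positivity and the two estimates in Lemma~\ref{lem:sets}.
It would be interesting to apply it to non-Gaussian reference measures for
which similar estimates hold.

\appendix
\section{Gaussian measures}

\begin{lem}\label{lem:tails}
For $R\ge0$,
\begin{align*}
\PP(Z>R,Z^+>R)&\le2\Psi(R)\Psi(R/\sqrt\tau),\\
\PP(Z>R,Z^->R)&\ge(1-\rho)\Psi(R)\Psi(\sqrt\tau R).
\end{align*}
If $R\ge1$, then also
$\PP(Z>R,Z^->R)\le2(1-\rho)\Psi(R)\Psi(\sqrt\tau R)$.
\end{lem}

\begin{proof}
Let $\varphi$ be the standard normal density. The pairs $(Z,Z^\pm)$ are
exchangeable, so
\[
\PP(Z>R,Z^\pm>R)=2\,\PP(Z^\pm>Z>R)
=2\int_R^\infty\varphi(s)\Psi(\tau^{\mp1/2}s)\,ds .
\]
The first bound follows because $\Psi$ is decreasing.

For the others, let $k=\sqrt\tau\ge1$ and $H=\varphi/\Psi$. For $s>0$,
\[
\frac s{H(s)}=\int_0^\infty e^{-v-v^2/(2s^2)}\,dv .
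\]
This is increasing in $s$, is at most $1$, and exceeds $\frac12$ at $s=1$.
Hence $H(ks)\le kH(s)$ for $s>0$, and $H(ks)\ge ks\ge\frac k2H(s)$ for
$s\ge1$. The function $F(s)=\Psi(s)\Psi(ks)$ satisfies
\[
-F'(s)=\varphi(s)\Psi(ks)\Bigl(1+\frac{kH(ks)}{H(s)}\Bigr).
\]
The bracket is at most $1+\tau$, and for $s\ge1$ it is at least $(1+\tau)/2$.
Integrating over $(R,\infty)$ and using $2/(1+\tau)=1-\rho$ gives both
remaining bounds.
\end{proof}

\end{document}
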